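\documentclass[11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}_n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{Refinements of the Free Poincar\'e Inequality in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

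\begin{document}

\begin{abstract}
We prove the free Brascamp--Lieb inequality of Houdr\'e and Popescu in any number of variables, for every confining trace convex polynomial potential. For uniformly convex potentials we continue it into an alternating expansion of arbitrary order. Both results rest on a central limit theorem for multi-matrix models which needs neither smallness nor uniform convexity. In one dimension we also remove the smoothness assumption on the potential.
\end{abstract}

\maketitle

\section{Introduction}

For the standard Gaussian measure $\mu$ on $\R^d$, the Poincar\'e inequality bounds $\Var_\mu(\phi)$ by $\int|\nabla\phi|^2d\mu$. Two improvements of this bound are classical. Houdr\'e and Kagan \cite{HK} showed that the partial sums of
\[
\sum_{l\ge1}\frac{(-1)^{l-1}}{l!}\int|\nabla^l\phi|^2d\mu
\]
lie alternately above and below the variance. Brascamp and Lieb \cite{BL} showed that for $\mu=e^{-V}dx$, with $V$ strictly convex, the variance is at most $\int\langle(V'')^{-1}\nabla\phi,\nabla\phi\rangle d\mu$.

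In the free Poincar\'e inequality of Ledoux and Popescu \cite{LP1,LP2}, the variance is replaced by the limiting variance of the trace of $\phi$ evaluated at a large random matrix. For one matrix whose equilibrium measure $\mu_V$ has support $[-2,2]$, this limit is (see \cite{J})
\begin{equation}\label{i:var}
\sigma^2(\phi)=\int_{-2}^2\int_{-2}^2\left(\frac{\phi(x)-\phi(y)}{x-y}\right)^2\frac{(4-xy)\,dx\,dy}{4\pi^2\sqrt{(4-x^2)(4-y^2)}}.
\end{equation}
Houdr\'e and Popescu \cite{HP} found free versions of both improvements. For the semicircular law $\alpha$, and with $\partial^{(l)}$ the iterated non-commutative derivative, they proved
\begin{equation}\label{i:HK}
\sum_{l=0}^{2k+1}\frac{(-1)^l}{l+1}\|\partial^{(l)}\phi'\|^2_{\alpha^{\otimes(l+1)}}\le\sigma^2(\phi)\le\sum_{l=0}^{2k}\frac{(-1)^l}{l+1}\|\partial^{(l)}\phi'\|^2_{\alpha^{\otimes(l+1)}},
\end{equation}
and for convex $V$ of class $C^4$ they proved
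\begin{equation}\label{i:BL}
\sigma^2(\phi)\le\int\frac{\phi'^2}{V''}\,d\mu_V .
\end{equation}
Their paper ends by asking for multidimensional versions, and for a description of the second order limit distribution of \cite{MS} through the inverse of an operator. It also points out the obstacle: the proof of \eqref{i:BL} uses that \eqref{i:var} does not depend on $V$, and nothing similar is expected for several matrices.

We answer these questions for polynomial potentials. Call a self-adjoint polynomial $V$ in non-commuting variables $X_1,\dots,X_d$ \emph{admissible} if $\Tr V$ is convex on the space $\Herm_n^d$ of $d$-tuples of $n\times n$ Hermitian matrices for every $n$, and $\int_{\R^d}e^{-V}dx<\infty$. The second condition only says that the model
\[
\p_V^n(dX)=\frac1{Z_n(V)}e^{-n\Tr V(X)}dX
\]
exists for $n=1$. An example is $X_1^4+\dots+X_d^4+(X_1+\dots+X_d)^4$.

Our first result, Theorem~\ref{t:clt}, is that for every admissible $V$ and every self-adjoint polynomial $P$, the variable $\Tr P-\E\Tr P$ converges, with all its moments, to a Gaussian of variance
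\begin{equation}\label{i:rep}
\sigma_V^2(P)=\langle(\M+H)^{-1}\D P,\D P\rangle .
\end{equation}
Here $\D$ is the cyclic gradient, $H$ is the Hessian of $V$, $\M=\partial^*\partial$, and the inner product is that of the limit law of the model, whose existence we also prove.

Two refinements follow. Theorem~\ref{t:BL} is the free Brascamp--Lieb inequality with a remainder,
\[
\sigma_V^2(P)+\frac{\gamma}{\|H\|}\min_{b\in\R^d}\sigma_V^2(P-b\cdot\D V)\le\langle H^{-1}\D P,\D P\rangle,
\]
where $\gamma>0$ is the spectral gap of $\M$. The remainder identifies all cases of equality. Theorem~\ref{t:HK} shows that, for uniformly convex $V$, the right-hand side is the first term of two alternating series in the norms $\|\partial^{(l)}H^{-1}\D P\|^2$, which give upper and lower bounds of every order for $\sigma_V^2(P)$. For $d=1$ and $V=X^2/2$ these bounds are exactly \eqref{i:HK}, so already in one dimension this extends \eqref{i:HK} beyond the semicircular law. Finally, Theorem~\ref{t:one} proves \eqref{i:BL} for convex potentials on the line with no smoothness at all, and computes the deficit.

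The closest earlier result to \eqref{i:rep} is the central limit theorem of Guionnet and Maurel-Segala \cite{GM}, for uniformly convex potentials which are sufficiently small perturbations of the quadratic one. Expansions in $1/n^2$ have recently been obtained in \cite{JNP} under quantitative regularity assumptions on the potential. The limit law is known to exist under various forms of uniform convexity \cite{GS,Jek}. To our knowledge, for $d\ge2$ neither the limit law nor the fluctuations had been obtained from convexity alone. Diez \cite{D1,D2} has proved Brascamp--Lieb and spectral gap inequalities in several variables for the other free variance, $\|P-\tau(P)\|_2^2$, which is a different quantity from $\sigma_V^2(P)$.

As in \cite{HP}, the starting point is the Helffer--Sj\"ostrand representation of the variance \cite{HS}. The passage to the limit in that representation is carried out heuristically in \cite[Section 6]{HP}. We justify it by two estimates. One is a Bernstein inequality, $\|\M P\|\le C\deg(P)\|P\|$, which shows that polynomials form a core for $\M$ and replaces the perturbative inversion of \cite{GM}. The other is a coercivity estimate at finite $n$, which comes from unitary invariance and replaces uniform convexity.

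Section~\ref{s:pre} constructs the limit law and Section~\ref{s:op} studies the operators attached to it. Formula \eqref{i:rep} is proved in Section~\ref{s:rep}, and the two refinements in Sections~\ref{s:BL} and \ref{s:HK}. Section~\ref{s:one}, on one dimensional potentials, can be read independently.

\section{Preliminaries}\label{s:pre}

\subsection{Non-commutative polynomials and random matrices}

Let $\A=\C\langle X_1,\dots,X_d\rangle$, with $X_i^*=X_i$. On a word $w$ set
\[
\partial_iw=\sum_{w=uX_iv}u\otimes v,\qquad \D_iw=\sum_{w=uX_iv}vu,\qquad
\partial_{i_1\dots i_l}w=\sum_{w=u_0X_{i_1}u_1\cdots X_{i_l}u_l}u_0\otimes\dots\otimes u_l .
\]
We write $\partial$, $\D$, $\partial^{(l)}$ for the tuples of all these operators, with $\partial^{(0)}=I$. Also,
\[
(u\otimes v)\#z=uzv,\qquad(u\otimes v)\#(u'\otimes v')=uu'\otimes v'v .
\]

Let $\tr=\frac1n\Tr$. Gradients, divergences and Laplacians on $\Herm_n^d$ refer to the inner product $X\cdot Y=\sum_i\tr(X_iY_i)$, with norm $|X|$. Thus $\nabla\tr P=\D P$ for $P=P^*$. A tensor $u\otimes v$ of matrices is identified with the map $Z\mapsto uZv$. This map has trace $n^2\tr u\tr v$ and squared Hilbert--Schmidt norm $n^2\tr(u^*u)\tr(v^*v)$. A vector $b\in\R^d$ is also regarded as a tuple of scalar matrices, or of constant polynomials.

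Until Section~\ref{s:one}, $V$ is admissible of degree $m$ and $\Phi=\tr V$. The Hessian of $\Phi$ at $X$ is the non-negative operator
\[
(H(X)Z)_i=\sum_j\partial_j\D_iV(X)\#Z_j .
\]
Expectations are taken under $\p=\p_V^n$. The letters $c,C$ denote positive constants independent of $n$. A sequence is \emph{negligible} if it is $O(n^{-p})$ for every $p$.

\subsection{Log-concave measures}

We use the Pr\'ekopa--Leindler inequality, the log-concavity of marginals, and two further facts. If $X$ is a log-concave random vector in a Euclidean space, then, with a universal constant $C$,
\begin{align}
(\E N(X)^p)^{1/p}&\le Cp\,\E N(X)&&\text{for every seminorm $N$ and $p\ge1$},\label{e:borell}\\
\Var(u(X))&\le C\,\E|X|^2\,\E|\nabla u(X)|^2&&\text{for every smooth $u$}.\label{e:kls}
\end{align}
The first is Borell's lemma (see \cite{BGVV}), and the second is from \cite{KLS,Bob}.

\subsection{Convex potentials}

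Since $V$ is a polynomial, its convexity is automatically quantitative.

\begin{proposition}\label{p:conv}
For all $n$ and all $X,Z\in\Herm_n^d$, we have $\Phi(X)\ge c|X|^2-C$ and
\begin{equation}\label{e:strict}
\begin{split}
(\D V(X+Z)-\D V(X-Z))\cdot Z&\ge\Phi(X+Z)+\Phi(X-Z)-2\Phi(X)\\
&\ge c\min\left\{1,\frac{|Z|^2}{1+|\Phi(X)|}\right\}^{m/2}.
\end{split}
\end{equation}
In particular $\p_V^n$ is well defined and has a Schwartz density.
\end{proposition}

\begin{proof}
By equivalence of norms, polynomials $h$ of degree at most $m$ satisfy
\[
\max_{[0,1]}|h|\le C\int_0^1(1-t)|h(t)|\,dt,\qquad|h(s)|\le Cs^m\max_{[0,1]}|h|\quad(s\ge1).
\]
Let first $n=1$. As $V$ is convex and $e^{-V}$ is integrable, $V$ tends to infinity. So for each unit vector $e$, the non-negative polynomial $h_e(s)=\frac{d^2}{ds^2}V(se)$ is not zero, and by compactness $\max_{[0,1]}h_e\ge c$. For $s\ge1$, Taylor's formula gives
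\[
V(se)-V(0)-s\nabla V(0)\cdot e=s^2\int_0^1(1-t)h_e(st)\,dt\ge cs^2 .
\]
This proves the first claim for $n=1$. For general $n$, choose a basis in which $X_i$ is diagonal and average $X$ over conjugation by diagonal unitaries. Jensen's inequality gives
\[
\Phi(X)\ge\frac1n\sum_aV((X_1)_{aa},\dots,(X_d)_{aa})\ge c\tr X_i^2-C,
\]
and we average over $i$.

Next let $Z\ne0$ and $h(s)=\Phi(X+sZ)+\Phi(X-sZ)-2\Phi(X)$. This polynomial is even and convex and $h(0)=0$, so $h'(1)\ge h(1)=\max_{[0,1]}|h|$. This is the first inequality in \eqref{e:strict}. By the first claim, $h(s)\ge1$ for $s^2=\max\{1,C(1+|\Phi(X)|)/|Z|^2\}$. Hence $h(1)\ge cs^{-m}$, which is the second.
\end{proof}

Without uniform convexity we cannot bound moments by comparison with a Gaussian measure. We use unitary invariance instead.

\begin{proposition}\label{p:mom}
Let $Q\in\A$.
\begin{enumerate}
\item For every $p\ge1$, $\sup_n\E|\tr Q|^p<\infty$.
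\item For every $\epsilon>0$, $\p(|\tr Q-\E\tr Q|>\epsilon)$ is negligible.
\item There is $R\ge1$ such that $\limsup_n\E\tr X_i^{2k}\le R^{2k}$ for all $i$ and $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Integration by parts gives $\E[\nabla\Phi(X)\cdot X]=d$. Since $\Phi(X)-\Phi(0)\le\nabla\Phi(X)\cdot X$, Proposition~\ref{p:conv} yields $\E|X|^2\le C$.

Fix $i$ and $n,k\ge2$. Let $Y=X_i-\tr X_i$, with eigenvalues $t_1,\dots,t_n$, and let $y_j=\tr Y^j$. The density $\rho$ of $Y$ on the traceless Hermitian matrices is Schwartz, log-concave and unitarily invariant. Consider the $C^1$ vector field
\[
v(Y)=(Y^{2k+1}-y_{2k+1})+4y_2(Y^{2k-1}-y_{2k-1})-4y_{2k}Y-\frac{y_{2k+1}}{y_2}(Y^2-y_2),\qquad v(0)=0 .
\]
As $y_1=0$, its eigenvalues in an eigenbasis of $Y$ are
\[
v_a=\frac1{ny_2}\sum_b(2y_2+t_at_b)^2(t_a^{2k-1}-t_b^{2k-1}).
\]
So $v(Y)$ is a combination, with non-negative coefficients, of the matrices $Y-Y^{ab}$, where $Y^{ab}$ is obtained by exchanging $t_a$ and $t_b$. Since $\rho(Y^{ab})=\rho(Y)$ and $\rho$ is log-concave, $\nabla\rho(Y)\cdot(Y-Y^{ab})\le0$. Therefore
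\[
\E\dv v=-\int\nabla\rho\cdot v\ge0 .
\]

Put $U_j=\sum_{l=0}^jy_ly_{j-l}$. The field $Y^j-y_j$ has divergence $n^2U_{j-1}-jy_{j-1}$, and the derivative of $y_l$ along it is $l(y_{l+j-1}-y_{l-1}y_j)$. Since $U_0=1$ and $U_1=0$,
\[
n^{-2}\dv v=U_{2k}+4y_2U_{2k-2}-4y_{2k}+n^{-2}e ,
\]
where $e$ is a linear combination of $y_{2k}$, $y_2y_{2k-2}$, $y_{2k+2}/y_2$ and $y_3y_{2k+1}/y_2^2$, with coefficients depending only on $k$. From $t_a^2\le ny_2$ we get $|e|\le C_kny_{2k}$.

Let $T_k=\sum_{j=1}^{k-1}y_{2j}y_{2k-2j}$. For odd $j,l$, the Cauchy--Schwarz inequality gives $2|y_jy_l|\le y_{j-1}y_{l+1}+y_{j+1}y_{l-1}$. Together with $y_1=0$, this shows $U_{2k}\le2y_{2k}+2T_k$. The same bound for $k-1$, and $y_2y_{2j}\le y_{2j+2}$, give $y_2U_{2k-2}\le2T_k$. Altogether,
\begin{equation}\label{e:cat}
(2-C_k/n)\,\E y_{2k}\le10\sum_{j=1}^{k-1}\E[y_{2j}y_{2k-2j}].
\end{equation}
The functions $y_{2j}^{1/2j}$ and $|\tr X_i|$ are seminorms of $X$. By \eqref{e:borell}, \eqref{e:cat} and induction on $k$, each of their moments is bounded in $n$. H\"older's inequality for $\tr$ now gives (1).

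(2) We follow Maurey's method \cite{Mau}. Assume $Q=Q^*$, let $r=\max(m,\deg Q)$, and let $\Omega$ be the convex set where $\tr X_i^{2r}\le n^{1/m}$ for all $i$. By (1), $\p(\Omega^c)$ is negligible. On $\Omega$, both $|\Phi|$ and $|\D Q|^2$ are at most $Cn^{1/m}$. If $X,X'\in\Omega$ and $\tr Q(X')\ge\tr Q(X)+\epsilon$, then $|X-X'|^2\ge cn^{-1/m}$, and \eqref{e:strict} gives
\[
\Phi(X)+\Phi(X')-2\Phi\big((X+X')/2\big)\ge c/n .
\]
By the Pr\'ekopa--Leindler inequality, for every $t\in\R$,
\[
\p(\Omega\cap\{\tr Q\le t\})\,\p(\Omega\cap\{\tr Q\ge t+\epsilon\})\le e^{-cn}.
\]
This proves concentration around a median. By (1), the mean and the median differ by $o(1)$.

(3) Let $u_k=\limsup_n\E y_{2k}$. By (1) and (2), the expectations on the right of \eqref{e:cat} factor asymptotically, so $u_k\le5\sum_{j=1}^{k-1}u_ju_{k-j}$. Comparison with the Catalan recursion gives $u_k\le(20u_1)^k$. Since $\tr X_i$ concentrates around a bounded sequence, (3) follows.
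\end{proof}

\subsection{The limit law}

The uniqueness argument below is the coupling of Guionnet and Shlyakhtenko \cite{GS}, with \eqref{e:strict} in place of their convexity hypothesis.

\begin{proposition}\label{p:lim}
There is a tracial state $\tau$ on $\A$ such that $\tr Q\to\tau(Q)$ in $L^p$, for all $Q\in\A$ and $p<\infty$. It is the law of a tuple of self-adjoint operators of norm at most $R$, and
\begin{equation}\label{e:SD}
\tau(Q\,\D_iV)=(\tau\otimes\tau)(\partial_iQ),\qquad Q\in\A,\ 1\le i\le d .
\end{equation}
\end{proposition}

\begin{proof}
Integration by parts gives $\E\tr(Q\D_iV)=\E(\tr\otimes\tr)(\partial_iQ)$. By Proposition~\ref{p:mom} and the GNS construction, every subsequence has a further subsequence along which all the claims hold. It remains to show that two subsequential limits $\tau,\tau'$ coincide.

Realize them by tuples $x,x'$ in a von Neumann algebra with a faithful trace, together with a $d$-dimensional free Brownian motion $(s_t)$, the three being free. Picard iteration solves
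\[
x_t=x+\sqrt2\,s_t-\int_0^t\D V(x_r)\,dr,
\]
with $\|x_{t,i}\|\le2R$, up to a time depending only on $R$ and $V$. By the free It\^o formula \cite{BS}, the law $\tau_t$ of $x_t$ satisfies
\[
\frac d{dt}\tau_t(w)=\sum_i\big[(\tau_t\otimes\tau_t)(\partial_i\D_iw)-\tau_t(\D_iw\,\D_iV)\big].
\]
By \eqref{e:SD}, the constant path $\tau$ solves the same equations. Let
\[
\delta_l(t)=\max_{|w|\le l}(4R)^{-|w|}|\tau_t(w)-\tau(w)|\le2,
\]
where $|w|$ is the length of the word $w$. The sum $\sum_i\partial_i\D_iw$ consists of tensors $u\otimes v$ with $|u|+|v|=|w|-2$, at most $|w|$ of them for each value of $|u|$. Subtracting the two equations and summing a geometric series, we find $\delta_l(t)\le Cl\int_0^t\delta_{l+m}(r)\,dr$, with $C$ independent of $l$. After $k$ iterations,
\[
\delta_l(t)\le\frac{2(Ct)^k}{k!}\,l(l+m)\cdots(l+(k-1)m),
\]
which tends to zero if $Cmt<1$. So $\tau_t=\tau$, and hence $\|x_{t,i}\|\le R$, on an interval whose length depends only on $R$ and $V$. Restarting the equation, we get a solution with law $\tau$ for all $t\ge0$. Define $x_t'$ from $x'$ in the same way, with the same $(s_t)$.

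Both $\tau$ and $\tau'$ are limits in moments of tuples of matrices, which can be amplified to a common size. By asymptotic freeness \cite[Chapter 4]{MSbook}, the law of $(x,x',s_{t_1},\dots,s_{t_k})$ is such a limit too. The terms of \eqref{e:strict} are continuous functions of finitely many moments. So \eqref{e:strict} holds for self-adjoint polynomials in these operators, and then in the $C^*$-algebra they generate. With $z_t=(x_t-x_t')/2$ we obtain
\[
\frac d{dt}|z_t|^2=-(\D V(x_t)-\D V(x'_t))\cdot z_t\le-c\min\{1,|z_t|^m\}.
\]
Thus $|z_t|\to0$. The operator norms stay bounded, so $\tau=\tau'$.
\end{proof}

\section{The main operators}\label{s:op}

We write $\langle P,Q\rangle=\tau(Q^*P)$ and $\|P\|^2=\langle P,P\rangle$, and keep this notation for tensor powers, direct sums and their completions. It is shown below that $\|\cdot\|$ is a norm, and this is not used before then. An operator on $\A^{\otimes k}$ acts on tuples componentwise.

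By \eqref{e:SD} and the Leibniz rule, $\partial_i$ has the adjoint found by Voiculescu \cite{V},
\[
\partial_i^*(u\otimes v)=u(\D_iV)v-(I\otimes\tau)(\partial_iu)\,v-u\,(\tau\otimes I)(\partial_iv).
\]
Hence $\M=\sum_i\partial_i^*\partial_i$ is given on words by
\begin{equation}\label{e:M}
\M w=\sum_i\partial_iw\#\D_iV-2\sum_i\sum_{w=uX_ivX_iz}\tau(v)\,uz .
\end{equation}
Let $\M^{(k)}$ be the sum of the $k$ copies of $\M$ acting on the legs of $\A^{\otimes k}$, and let $\partial_{[r]}$ be $\partial$ acting on the $r$th leg. Then $\M^{(k)}=\sum_{r=1}^k\partial_{[r]}^*\partial_{[r]}$.

The Hessian acts on $\xi\in\A^d$ and on $T\in(\A^{\otimes2})^d$ through the bounded operators
\[
(H\xi)_i=\sum_j\partial_j\D_iV\#\xi_j,\qquad(JT)_j=\sum_iT_i\#\partial_j\D_iV .
\]
Evaluated at $X\in\Herm_n^d$, the tuple $T$ is the linear map $Z\mapsto\sum_iT_i\#Z_i$, and $JT$ is $T\circ H(X)$. By Proposition~\ref{p:lim},
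\begin{equation}\label{e:HJ}
\langle H\xi,\xi\rangle=\lim_n\E\sum_i\tr\big(\xi_i^*(H(X)\xi)_i\big),\qquad
\langle JT,T\rangle=\lim_nn^{-2}\,\E\langle T\circ H(X),T\rangle_{HS}.
\end{equation}
So $H$ and $J$ are symmetric and non-negative. We fix $0\le\lambda\le\Lambda<\infty$ with
\begin{equation}\label{e:pinch}
\lambda\le H\le\Lambda,\qquad\lambda\le J\le\Lambda .
\end{equation}
By \eqref{e:HJ}, one may take any $\lambda\ge0$ such that $\Tr(V-\frac\lambda2\sum_iX_i^2)$ is convex for all $n$. We call $V$ uniformly convex if this holds for some $\lambda>0$. Finally, set $\K=\M+H$ on $\A^d$.

Apply $\partial_j$ to \eqref{e:M}. The terms in which it falls on $\D_iV$ add up to $(J\partial w)_j$. In every other term it cuts $w$ at a letter $X_j$, and $\M$ acts entirely to the left or entirely to the right of the cut. This gives Dabrowski's relation $\partial\M=(\M^{(2)}+J)\partial$ from \cite{Dab}. Consequently
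\begin{equation}\label{e:comm}
\partial_{[r]}\M^{(k)}=(\M^{(k+1)}+J_{[r]})\,\partial_{[r]},
\end{equation}
where $J_{[r]}$ is $J$ acting on the legs $r$ and $r+1$.

\begin{proposition}\label{p:op}
\begin{enumerate}
\item If $F\in\A^{\otimes k}$ has total degree at most $l$, then
\begin{equation}\label{e:bern}
\|\M^{(k)}F\|\le\Lambda l\,\|F\| .
\end{equation}
Moreover, $\|\cdot\|$ is a norm on $\A$.
\item The operators $\M^{(k)}$, $\M^{(k+1)}+J_{[r]}$ and $\K$ are essentially self-adjoint on polynomials. We use the same symbols for their closures.
\item The largest $\gamma$ such that $\gamma\|P-\tau(P)\|^2\le\langle\M P,P\rangle$ for all $P\in\A$ is positive.
\item There are $a_0,\delta>0$ such that $\langle Hb,b\rangle\ge a_0|b|^2$ for $b\in\C^d$, and $\K\ge\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use induction on $l$, for all $k$ at once. The case $l=0$ is trivial. The components of $\partial_{[r]}F$ have degree at most $l-1$. So \eqref{e:comm}, the induction hypothesis and \eqref{e:pinch} give
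\[
\|\M^{(k)}F\|^2=\sum_r\langle(\M^{(k+1)}+J_{[r]})\partial_{[r]}F,\partial_{[r]}F\rangle
\le\Lambda l\sum_r\|\partial_{[r]}F\|^2=\Lambda l\,\langle\M^{(k)}F,F\rangle .
\]
The Cauchy--Schwarz inequality yields \eqref{e:bern}. In particular, $\|F\|=0$ implies $\|\partial_{[r]}F\|=0$. So if $\|P\|=0$ and $P$ has degree at most $l$, then $\|\partial^{(l)}P\|=0$. But $\|\partial^{(l)}P\|^2$ is the sum of the squared moduli of the coefficients of the words of length $l$ in $P$. It follows that $P=0$.

(2) The operator $\M^{(k)}$ raises degrees by at most $m$, so by \eqref{e:bern}
\[
\|(\M^{(k)})^jF\|\le\Lambda^j\,l(l+m)\cdots(l+(j-1)m)\|F\|\le(\Lambda(l+m))^j\,j!\,\|F\| .
\]
Thus every $F\in\A^{\otimes k}$ is an analytic vector. By Nelson's theorem \cite[Theorem X.39]{RS}, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint. Bounded symmetric perturbations preserve this property.

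(3) This is Voiculescu's free Poincar\'e inequality (see \cite{Dab0}). Taking norms in
\[
P\otimes1-1\otimes P=\sum_i\partial_iP\#(X_i\otimes1-1\otimes X_i)
\]
gives $2\|P-\tau(P)\|^2\le4dR^2\|\partial P\|^2$.

(4) By \eqref{e:HJ}, the form $\langle Hb,b\rangle$ has a real symmetric non-negative matrix. Suppose it vanishes at some $b\in\R^d\setminus\{0\}$. Then $\|Hb\|=0$, so $Hb=0$ in $\A^d$ by (1). Evaluating at scalars shows that $V$ is affine on $\R b$, contrary to Proposition~\ref{p:conv}. This gives $a_0$. For $\xi\in\A^d$ let $b=(\tau(\xi_i))_i$. Then
\[
\gamma\|\xi-b\|^2\le\langle\M\xi,\xi\rangle,\qquad a_0|b|^2\le2\langle H\xi,\xi\rangle+2\Lambda\|\xi-b\|^2,
\]
and so $\|\xi\|^2\le C\langle\K\xi,\xi\rangle$.
\end{proof}

\section{A Representation Formula for the Fluctuations}\label{s:rep}

We return to finite $n$. The operator $L=-n^{-2}\Delta+\D V\cdot\nabla$ satisfies
\[
\E[(Lu)h]=n^{-2}\E[\nabla u\cdot\nabla h],\qquad\nabla L=(L+H(X))\nabla .
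\]
A vector field $\xi:\Herm_n^d\to\Herm_n^d$ is \emph{equivariant} if it commutes with unitary conjugation. Set
\[
\En(\xi,\eta)=\E\big[n^{-2}\langle\nabla\xi,\nabla\eta\rangle_{HS}+H(X)\xi\cdot\eta\big],\qquad\En(\xi)=\En(\xi,\xi),
\]
where $\nabla\xi$ is the differential of $\xi$. This is the quadratic form of $L+H(X)$. Let $\mathcal W_n$ be the closure of the smooth, compactly supported, equivariant fields in the norm $(\En(\xi)+\E|\xi|^2)^{1/2}$. A radial cutoff shows that it contains all equivariant fields with polynomial entries. We need the representation of \cite{HS} in the following form.

\begin{proposition}\label{p:HS}
Let $f$ be a real, unitarily invariant polynomial function on $\Herm_n^d$. There is $\zeta\in\mathcal W_n$ such that, for all $\xi\in\mathcal W_n$ and all real polynomial functions $h$,
\[
\En(\zeta,\xi)=\E[\nabla f\cdot\xi],\qquad n^2\Cov(f,h)=\E[\zeta\cdot\nabla h],\qquad\E|\zeta|^2\le Cn^4\Var(f).
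\]
\end{proposition}

\begin{proof}
The space $L(C_c^\infty)$ is dense in the mean zero functions of $L^2(\p)$, see \cite{CFM}. Choose $u_j\in C_c^\infty$ with $Lu_j\to f-\E f$. After averaging over the unitary group, the $u_j$ are invariant and their gradients are equivariant. For $u\in C_c^\infty$ we have $\En(\nabla u)=n^2\E(Lu)^2$. Also $\E|\nabla u|^2=n^2\E[(u-\E u)Lu]$, so \eqref{e:kls} gives $\E|\nabla u|^2\le Cn^4\E(Lu)^2$. Hence $\nabla u_j$ converges in $\mathcal W_n$ to a field $\zeta$ which satisfies the third claim.

The second claim is the limit of $n^2\E[(Lu_j)h]=\E[\nabla u_j\cdot\nabla h]$. For smooth compactly supported $\xi$, the first is the limit of $\En(\nabla u_j,\xi)=\E[\nabla Lu_j\cdot\xi]$, after an integration by parts on the right. It extends to $\mathcal W_n$ by density.
\end{proof}

We now show that $\En$ controls equivariant fields uniformly in $n$. The use of symmetries for this purpose follows Barthe and Cordero-Erausquin \cite{BC}, and the computation is a matrix form of Proposition~\ref{p:op}(3).

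Let $B(X)$ be the $d\times d$ matrix of the form $H(X)b\cdot b$ on $\R^d$, and let $\Omega_n=\{B(X)\ge a_0/2\}$. By Propositions~\ref{p:mom}(2), \ref{p:lim} and \ref{p:op}(4), $\p(\Omega_n^c)$ is negligible. For $X\in\Omega_n$ and $\eta\in\Herm_n^d$ put
\[
b=B(X)^{-1}(\tr\eta_i)_i,\qquad\theta=\eta-H(X)b,
\]
\[
q(\eta)=H(X)b\cdot b+2\sum_{i,j}\tr(\theta_i^2X_j^2)+2|\theta|^2|X|^2,
\]
and put $q=0$ outside $\Omega_n$. For each $X$, $q$ is a quadratic form in $\eta$.

By a \emph{trace polynomial field} we mean a Hermitian-valued field given, for all $n$, by a fixed finite sum of terms $(\tr Q)\xi$ with $Q\in\A$ and $\xi\in\A^d$. Replacing $\tr$ by $\tau$ in such a field $\eta$ gives an element $\eta_\tau$ of $\A^d$.

\begin{proposition}\label{p:coer}
For every field $\eta$ with polynomial entries and every $\xi\in\mathcal W_n$,
\begin{equation}\label{e:coer}
|\E[\eta\cdot\xi]|\le\big(\E q(\eta)\;\En(\xi)\big)^{1/2}+\big(\E[\mathbf 1_{\Omega_n^c}|\eta|^2]\;\E|\xi|^2\big)^{1/2}.
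\end{equation}
If $\eta$ is a trace polynomial field, then each moment of $q(\eta)$ is bounded in $n$, and $\lim_n\E q(\eta)\le\kappa\|\eta_\tau\|^2$, where $\kappa$ depends only on $V$.
\end{proposition}

\begin{proof}
By density we may assume that $\xi$ is smooth and compactly supported. For $Y\in\Herm_n^d$ define $\ad_Y:\Herm_n\to\Herm_n^d$ by $\ad_YZ=(\mathrm i[Z,Y_j])_j$. Then
\[
\langle\ad_Y,\ad_{Y'}\rangle_{HS}=2n^2\sum_j\big(\tr(Y_jY_j')-\tr Y_j\tr Y_j'\big).
\]
Differentiating $\xi(UXU^*)=U\xi(X)U^*$ at $U=I$ gives $\nabla\xi(X)\circ\ad_X=\ad_{\xi(X)}$. Let $X\in\Omega_n$. The choice of $b$ makes every $\theta_i$ traceless, so
\[
2n^2\,\theta\cdot\xi=\langle\ad_\theta,\nabla\xi\circ\ad_X\rangle_{HS}=\langle\ad_\theta\circ\ad_X^*,\nabla\xi\rangle_{HS}.
\]
The $(i,j)$ block of $\ad_\theta\circ\ad_X^*$ is $Z\mapsto[[Z,X_j],\theta_i]$. Expanding the commutators, its Hilbert--Schmidt norm is at most
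\[
2n\big(\tr(\theta_i^2X_j^2)\big)^{1/2}+2n\big(\tr\theta_i^2\,\tr X_j^2\big)^{1/2}.
\]
Therefore
\[
|\theta\cdot\xi|\le\Big(2\sum_{i,j}\tr(\theta_i^2X_j^2)+2|\theta|^2|X|^2\Big)^{1/2}n^{-1}\|\nabla\xi\|_{HS}.
\]
Since $H(X)\ge0$, we also have $|H(X)b\cdot\xi|^2\le(H(X)b\cdot b)(H(X)\xi\cdot\xi)$. As $\eta=\theta+H(X)b$, on $\Omega_n$ we get
\[
|\eta\cdot\xi|^2\le q(\eta)\big(n^{-2}\|\nabla\xi\|_{HS}^2+H(X)\xi\cdot\xi\big),
\]
and \eqref{e:coer} follows from the Cauchy--Schwarz inequality.

Let $\eta$ be a trace polynomial field. On $\Omega_n$, $q(\eta)$ is a fixed polynomial in finitely many normalized traces and in the entries of $B(X)^{-1}$, which are bounded by $2/a_0$. So its moments are bounded, and it converges in $L^1$ to the same expression computed with $\tau$. In that expression $|b|\le\|\eta_\tau\|/a_0$, $\|\theta\|\le(1+\Lambda/a_0)\|\eta_\tau\|$ and $\tau(\theta_i^2X_j^2)\le R^2\|\theta_i\|^2$. This gives $\kappa$.
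\end{proof}

\begin{theorem}\label{t:clt}
Let $V$ be admissible and $P=P^*\in\A$. Under $\p_V^n$, the variable $F=\Tr P-\E\Tr P$ converges in law, and with all its moments, to a centered Gaussian of variance
\[
\sigma_V^2(P)=\langle\K^{-1}\D P,\D P\rangle .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{p:mom}(1), each moment of $F$ is bounded by a power of $n$. Together with the last bound of Proposition~\ref{p:HS}, this makes the last term of \eqref{e:coer} negligible in each application below.

We first show that the moments of $F$ are bounded. Apply Proposition~\ref{p:HS} to $f=F^k/n$, whose gradient is $kF^{k-1}\D P$. The resulting field $\zeta$ satisfies $\Var(F^k)=\E[\zeta\cdot\nabla f]=\En(\zeta)$. So \eqref{e:coer} and H\"older's inequality give
\[
\E F^{2k}-(\E F^k)^2\le k^2\,\E[F^{2k-2}q(\D P)]+o(1)\le C_k(\E F^{2k})^{1-1/k}+o(1).
\]
Starting from $\E F=0$ and taking $k=1,2,4,\dots$ in turn proves the claim.

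From now on let $\zeta$ be the field attached to $f=\tr P$, and fix $\epsilon>0$. By Proposition~\ref{p:op}(2) and (4), there is $\xi\in\A^d$ with $\|\D P-\K\xi\|\le\epsilon$. Since $\K$ commutes with the involution, we may take the components of $\xi$ self-adjoint.

An orthonormal basis $(E_\alpha)$ of $\Herm_n$ satisfies $\sum_\alpha E_\alpha vE_\alpha=n^2\tr v$. It follows that $L$ acts on a word by formula \eqref{e:M}, with $\tr$ in place of $\tau$. Thus $\eta=\D P-(L+H(X))\xi$ is a trace polynomial field, and $\eta_\tau=\D P-\K\xi$. By Proposition~\ref{p:HS} and integration by parts, $\En(\zeta-\xi)=\E[\eta\cdot(\zeta-\xi)]$. Proposition~\ref{p:coer} now gives
\begin{equation}\label{e:approx}
\limsup_n\En(\zeta-\xi)\le\kappa\epsilon^2 .
\end{equation}

Taking $h=F^k$ in Proposition~\ref{p:HS}, we get for $k\ge1$
\[
\E F^{k+1}=k\,\E[F^{k-1}\,\D P\cdot\xi]+k\,\E[F^{k-1}\,\D P\cdot(\zeta-\xi)].
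\]
By \eqref{e:coer}, \eqref{e:approx} and the moment bounds, the last term is at most $C_k\epsilon+o(1)$ in absolute value, with $C_k$ independent of $\epsilon$. In the first term, $\D P\cdot\xi$ converges in $L^2$ to the constant $\langle\xi,\D P\rangle$, which is within $\epsilon\|\D P\|/\delta$ of $\sigma_V^2(P)$. Since $\epsilon$ is arbitrary,
\[
\E F^{k+1}-k\,\sigma_V^2(P)\,\E F^{k-1}\longrightarrow0 .
\]
This is the recursion for the Gaussian moments, and the theorem follows.
\end{proof}

By polarization, $\Cov(\Tr P,\Tr Q)\to\langle\K^{-1}\D P,\D Q\rangle$ for self-adjoint $P,Q$, and all joint cumulants of three or more traces tend to zero. So every admissible model has a second order limit distribution in the sense of \cite{MS}, and it is given by $\K^{-1}$.

\section{The Free Brascamp--Lieb Inequality}\label{s:BL}

The operator $H$ need not be invertible, so we define
\[
\langle H^{-1}\eta,\eta\rangle=\sup_{\xi\in L^2(\tau)^d}\big\{2\operatorname{Re}\langle\eta,\xi\rangle-\langle H\xi,\xi\rangle\big\}\in[0,\infty].
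\]
This equals $\langle Hg,g\rangle$ when $\eta=Hg$. For $d=1$, $H$ is multiplication by $V''$ and the quantity is $\int|\eta|^2/V''\,d\mu_V$. For $b\in\R^d$, let $b\cdot\D V$ denote the polynomial $\sum_ib_i\D_iV$.

\begin{theorem}\label{t:BL}
Let $V$ be admissible and $P=P^*\in\A$. Then
\begin{equation}\label{e:BL}
\sigma_V^2(P)+\frac\gamma{\|H\|}\min_{b\in\R^d}\sigma_V^2(P-b\cdot\D V)\le\langle H^{-1}\D P,\D P\rangle .
\end{equation}
In particular $\sigma_V^2(P)\le\langle H^{-1}\D P,\D P\rangle$, with equality if and only if, for some $b\in\R^d$, the polynomial $P-b\cdot\D V$ is a constant plus a sum of commutators.
\end{theorem}

\begin{proof}
Let $\zeta=\K^{-1}\D P$ and $w=\M\zeta/\|H\|$. Test the supremum with $\xi=\zeta+w$ and use $\D P=\M\zeta+H\zeta$. This gives
\[
\langle H^{-1}\D P,\D P\rangle-\sigma_V^2(P)\ge\langle\M\zeta,\zeta\rangle+2\langle\M\zeta,w\rangle-\langle Hw,w\rangle
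\ge\Big(1+\frac\gamma{\|H\|}\Big)\langle\M\zeta,\zeta\rangle,
\]
because $\|\M\zeta\|^2\ge\gamma\langle\M\zeta,\zeta\rangle$.

For $b\in\R^d$, the function $\tr(b\cdot\D V)$ is the derivative of $\Phi$ in the direction $b$. Its gradient is $H(X)b$ for every $n$, so $\D(b\cdot\D V)=Hb=\K b$. The components of $\zeta$ are self-adjoint, so we may take $b=(\tau(\zeta_i))_i$. Then
\[
\sigma_V^2(P-b\cdot\D V)=\langle\K(\zeta-b),\zeta-b\rangle\le\Big(1+\frac{\|H\|}\gamma\Big)\langle\M\zeta,\zeta\rangle .
\]
The two displays prove \eqref{e:BL}.

If $\sigma_V^2(P)=\langle H^{-1}\D P,\D P\rangle$, then $\sigma_V^2(Q)=0$ for some $Q=P-b\cdot\D V$, and $\D Q=0$ by Proposition~\ref{p:op}(1). Since $\sum_iX_i\D_iw=|w|\,w$ modulo commutators, every homogeneous part of $Q$ of positive degree is a sum of commutators. Conversely, if $Q$ is a constant plus a sum of commutators, then $\D P=Hb=\K b$ and both quantities equal $\langle Hb,b\rangle$.
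\end{proof}

The coefficient $\gamma/\|H\|$ cannot be replaced by a larger multiple of it. Indeed, for $V=\frac12\sum_iX_i^2$ and $P=X_1^2$ we have $\gamma=\|H\|=1$, and \eqref{e:BL} reads $2+2\le4$.

\section{The Alternating Expansion}\label{s:HK}

Call $g\in L^2(\tau)^d$ \emph{smooth} if there are $g_j\in\A^d$ tending to $g$ such that $\partial^{(l)}g_j$ converges for every $l$. The limit $\partial^{(l)}g$ does not depend on the sequence, because $\partial^{(l)}$ has a densely defined adjoint. For $s,t\ge0$ with $s+t>0$, let
\[
a_l(s,t)=\underbrace{s+t+s+t+\cdots}_{l+1\text{ terms}},\qquad
S_k(s,t)=\sum_{l=1}^k\frac{(-1)^l\,s\;l!}{a_1(s,t)\cdots a_l(s,t)}\,\|\partial^{(l)}g\|^2 .
\]
The proof below iterates a resolvent identity, as in \cite{Pop,HP}. For the semicircular law $J$ is the identity and the iteration closes exactly. In general we use the two bounds on $J$ in turn.

\begin{theorem}\label{t:HK}
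Let $V$ be admissible, let $\lambda,\Lambda$ satisfy \eqref{e:pinch}, and let $P=P^*\in\A$. If $\D P=Hg$ with $g$ smooth, then for every $k\ge0$
\begin{equation}\label{e:HK}
S_{2k+1}(\Lambda,\lambda)\le\sigma_V^2(P)-\langle H^{-1}\D P,\D P\rangle\le S_{2k}(\lambda,\Lambda).
\end{equation}
If $\lambda>0$, and in particular if $V$ is uniformly convex, then $g=H^{-1}\D P$ is smooth for every $P$.
\end{theorem}

\begin{proof}
We first show that for $F\in\A^{\otimes k}$ and $a>0$,
\begin{equation}\label{e:res}
\|F\|^2-a\langle(\M^{(k)}+a)^{-1}F,F\rangle=\sum_{r=1}^k\langle(\M^{(k+1)}+J_{[r]}+a)^{-1}\partial_{[r]}F,\partial_{[r]}F\rangle .
\end{equation}
By Proposition~\ref{p:op}(2), there are $u_j\in\A^{\otimes k}$ with $(\M^{(k)}+a)u_j\to F$. Then $u_j$ and $\M^{(k)}u_j$ converge, so $\partial_{[r]}u_j$ converges to some $w_r$. The left-hand side of \eqref{e:res} equals $\lim_j\langle\M^{(k)}u_j,F\rangle=\sum_r\langle w_r,\partial_{[r]}F\rangle$. For polynomial $G$, \eqref{e:comm} gives
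\[
\langle w_r,(\M^{(k+1)}+J_{[r]}+a)G\rangle=\lim_j\langle(\M^{(k)}+a)u_j,\partial_{[r]}^*G\rangle=\langle\partial_{[r]}F,G\rangle .
\]
By essential self-adjointness, $w_r=(\M^{(k+1)}+J_{[r]}+a)^{-1}\partial_{[r]}F$. This proves \eqref{e:res}.

The middle term of \eqref{e:HK} is $-\mathcal R(g)$, where
\begin{equation}\label{e:inf}
\mathcal R(g)=\langle Hg,g\rangle-\langle\K^{-1}Hg,Hg\rangle=\inf_{\xi\in\A^d}\big\{\langle\M\xi,\xi\rangle+\langle H(\xi-g),\xi-g\rangle\big\}.
\end{equation}
We bound $\mathcal R(g)$ for every $g\in\A^d$, and the case of smooth $g$ follows by continuity. Put
\[
N_l=\|\partial^{(l)}g\|^2,\qquad r_l(a)=\langle(\M^{(l+1)}+a)^{-1}\partial^{(l)}g,\partial^{(l)}g\rangle\ge0 .
\]
For each $r$, the tuple $\partial_{[r]}\partial^{(l)}g$ is $\partial^{(l+1)}g$ with its components relabeled. So \eqref{e:res}, \eqref{e:pinch} and the monotonicity of the operator inverse give
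\begin{equation}\label{e:rec}
(l+1)\,r_{l+1}(a+\Lambda)\le N_l-a\,r_l(a)\le(l+1)\,r_{l+1}(a+\lambda).
\end{equation}
The infimum in \eqref{e:inf} increases with $H$, and it equals $a(N_0-a\,r_0(a))$ when $H$ is replaced by a constant $a>0$. Hence \eqref{e:rec} with $l=0$ yields
\begin{equation}\label{e:start}
\lambda\,r_1(\lambda+\Lambda)\le\mathcal R(g)\le\Lambda\,r_1(\lambda+\Lambda),
\end{equation}
the first inequality being trivial if $\lambda=0$.

Write $a_l=a_l(\lambda,\Lambda)$. Then $a_{l+1}-a_l$ is $\lambda$ for odd $l$ and $\Lambda$ for even $l$. By \eqref{e:rec}, in both cases
\[
(-1)^lr_l(a_l)\le\frac{(-1)^lN_l}{a_l}+\frac{l+1}{a_l}(-1)^{l+1}r_{l+1}(a_{l+1}).
\]
Starting from the first inequality in \eqref{e:start}, induction on $k$ gives
\begin{equation}\label{e:rem}
-\mathcal R(g)\le S_k(\lambda,\Lambda)+(-1)^{k+1}\frac{\lambda\,(k+1)!}{a_1\cdots a_k}\,r_{k+1}(a_{k+1}).
\end{equation}
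For even $k$ the last term is non-positive, which proves the upper bound in \eqref{e:HK}. Exchanging $\lambda$ and $\Lambda$ reverses every inequality in this induction. The last term is non-negative for odd $k$, which proves the lower bound.

It remains to prove smoothness when $\lambda>0$. By the Leibniz rule,
\[
\partial^{(l)}(H\xi)=H_l\,\partial^{(l)}\xi+\sum_{j<l}B_{lj}\,\partial^{(j)}\xi,\qquad\xi\in\A^d .
\]
The $B_{lj}$ are bounded, since they only multiply outer legs by fixed polynomials and append fixed legs. Here $H_0=H$. For $l\ge1$, $H_l$ is the operator $(H_1T)_i=\sum_j\partial_j\D_iV\#T_j$ acting on the first and last legs. On matrices $H_1T$ is $H(X)\circ T$, where now $TZ=(T_j\#Z)_j$. Taking adjoints in \eqref{e:HJ} shows that $\langle H_1T,T\rangle=\langle JT^\star,T^\star\rangle$, where $(u\otimes v)^\star=u^*\otimes v^*$. So $\lambda\le H_l\le\Lambda$ for all $l$.

Thus $I-H/\Lambda$ acts on $(\xi,\partial\xi,\dots,\partial^{(l)}\xi)$ as a bounded block triangular matrix whose diagonal blocks have norm at most $1-\lambda/\Lambda$. This matrix has spectral radius less than one. Therefore the series of polynomials $\Lambda^{-1}\sum_{j\ge0}(I-H/\Lambda)^j\D P$, whose sum is $H^{-1}\D P$, converges together with all its derivatives.
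\end{proof}

For $V=\frac12\sum_iX_i^2$ we have $\lambda=\Lambda=1$ and $a_l=l+1$, and every step leading to \eqref{e:rem} is an equality. This gives the exact expansion of \cite{HP} in any number of variables.

\begin{corollary}
For a standard semicircular system, every $P=P^*\in\A$ and every $k\ge0$,
\[
\sigma_V^2(P)=\sum_{l=0}^k\frac{(-1)^l}{l+1}\|\partial^{(l)}\D P\|^2
+(-1)^{k+1}\big\langle(\M^{(k+2)}+k+2)^{-1}\partial^{(k+1)}\D P,\partial^{(k+1)}\D P\big\rangle .
\]
\end{corollary}

\section{Non-smooth Potentials in One Dimension}\label{s:one}

In this section $V:\R\to\R$ is continuous, with $V(x)-2\log|x|\to\infty$ as $|x|\to\infty$. We assume that $\mu_V$ has support $[-2,2]$, and that $V$ is convex on $[-2,2]$ and Lipschitz on a neighborhood of it. After an affine change of variable, this covers every convex $V:\R\to\R$ tending to infinity. We use the variational conditions \cite[Theorem I.1.3]{ST}: for some constant $C_V$,
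\begin{equation}\label{e:EL}
V(x)\ge2\int\log|x-y|\,\mu_V(dy)+C_V\quad\text{a.e., with equality a.e.\ on }[-2,2].
\end{equation}
Let $\nu$ be the finite measure given by the second distributional derivative of $V$ on $(-2,2)$, and let $V''$ be the density of its absolutely continuous part. For $x=2\cos\theta$ and $y=2\cos\varphi$ with $\theta,\varphi\in(0,\pi)$, set
\[
G(x,y)=\frac1{\pi^2}\sum_{k\ge1}\frac{\sin k\theta\,\sin k\varphi}k=\frac1{2\pi^2}\log\left|\frac{\sin\frac{\theta+\varphi}2}{\sin\frac{\theta-\varphi}2}\right|>0 .
\]
Up to a constant, this is the classical Green function of $(-\Delta)^{1/2}$ on the interval. We show that \eqref{i:BL} is Schur's test for this kernel. By convention $0/0=0\cdot\infty=0$.

\begin{theorem}\label{t:one}
Under these assumptions, \eqref{i:BL} holds for every real $\phi\in C^1([-2,2])$. If its right-hand side is finite, then $\phi'dx=g\,d\nu$ for some function $g$, and
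\begin{equation}\label{e:def}
\int\frac{\phi'^2}{V''}\,d\mu_V-\sigma^2(\phi)=\frac12\iint(g(x)-g(y))^2\,G(x,y)\,\nu(dx)\,\nu(dy).
\end{equation}
Equality holds in \eqref{i:BL} if and only if $\phi=c_1V'+c_2$ a.e.\ on $[-2,2]$, for some $c_1,c_2\in\R$.
\end{theorem}

\begin{proof}
If $\phi(2\cos\theta)=\sum_kb_k\cos k\theta$ is a polynomial, then $\sigma^2(\phi)=\frac14\sum_kkb_k^2$ by \cite[Proposition 1]{LP2}, while $\int\phi'(x)\sin k\theta\,dx=\frac\pi2kb_k$. So
\begin{equation}\label{e:G1}
\sigma^2(\phi)=\iint G(x,y)\,\phi'(x)\phi'(y)\,dx\,dy,
\end{equation}
and this extends to $C^1$ by continuity. We claim that $\mu_V$ has the density
\[
\rho(x)=\int G(x,y)\,\nu(dy).
\]

Let $w_k=\frac2\pi\int_0^\pi V'(2\cos\theta)\cos k\theta\,d\theta$. For $s>0$ and $t,y\in\R$ we have $\frac1\pi\int_0^\pi\log|t+2s\cos\theta-y|\,d\theta\ge\log s$, with equality if $|y-t|\le2s$. By \eqref{e:EL}, the function
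\[
(s,t)\mapsto\frac1\pi\int_0^\pi V(t+2s\cos\theta)\,d\theta-2\log s
\]
is therefore minimal at $(1,0)$. Since $V$ is Lipschitz near $[-2,2]$, we may differentiate there under the integral, which gives $w_0=0$ and $w_1=2$.

Now integrate the equality in \eqref{e:EL} against $\cos k\theta\,d\theta$, for $k\ge1$. On the right use $\int_0^\pi\log|x-y|\cos k\theta\,d\theta=-\frac\pi k\cos k\varphi$, and on the left integrate by parts. The result is
\[
\int\cos k\theta\,d\mu_V=\tfrac14(w_{k+1}-w_{k-1}).
\]
On the other hand, $\int\sin k\theta\,d\nu=\frac\pi2kw_k$. So $\int_0^\pi\rho\sin k\theta\,d\theta=w_k/4$ for $k\ge1$, and also for $k=0$ because $w_0=0$. Since $|dx|=2\sin\theta\,d\theta$, it follows that
\[
\int\rho\,dx=\tfrac12w_1=1,\qquad\int\rho\cos k\theta\,dx=\tfrac14(w_{k+1}-w_{k-1})\quad(k\ge1).
\]
Thus $\rho\,dx$ and $\mu_V$ have the same moments, which proves the claim. In particular $\nu\ne0$, and $\rho>0$ on $(-2,2)$.

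Suppose that the right-hand side of \eqref{i:BL} is finite. Then $\phi'=0$ a.e.\ on $\{V''=0\}$. Let $g=\phi'/V''$, redefined to be zero on $\{V''=0\}$ and on a Lebesgue null set carrying the singular part of $\nu$. Then $\phi'dx=g\,d\nu$, and the claim and \eqref{e:G1} give
\[
\int\frac{\phi'^2}{V''}\,d\mu_V=\iint g(x)^2\,G\,d\nu\,d\nu,\qquad\sigma^2(\phi)=\iint g(x)g(y)\,G\,d\nu\,d\nu .
\]
Subtracting and symmetrizing proves \eqref{e:def}. As $G>0$, the deficit vanishes exactly when $g$ is constant $\nu$-a.e., that is, when $\phi'dx=c_1\,d\nu$.
\end{proof}

\section{Final Remarks}

For $d\ge2$ we have treated only polynomial potentials. The finite degree is what turns convexity into the quantitative bound \eqref{e:strict}, and it is used again in Proposition~\ref{p:lim} and in passing from \eqref{e:bern} to essential self-adjointness. A version of Theorem~\ref{t:one} in several variables would need substitutes for these steps.

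The bounds \eqref{e:HK} are equalities at every order for $P=b\cdot\D V$. For a semicircular system they are equalities for every polynomial once the order is large enough. When $\lambda<\Lambda$, we do not claim that their coefficients are the best possible.

\end{document}
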